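# The Semiclassical Einstein–Klein–Gordon System: Stability and Instability of de Sitter Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide when de Sitter spacetime with the Bunch–Davies state is a stable solution of the semiclassical Einstein–Klein–Gordon system. The mass and the curvature coupling are general, the perturbations of the metric and of the state have no symmetry, and the equations are not order-reduced. Linear stability is equivalent to the absence of zeros of two explicit functions in a half-plane, and it implies decay at every order of nonlinear perturbation theory. For weak backreaction it holds if and only if the coupling is conformal and the two curvature-squared couplings exceed explicit thresholds. It then fails for minimal coupling whatever those couplings are, contrary to a conjecture of Galanda, Meda, Murro, Pinamonti and Schmid. On the other hand, weak backreaction produces no infrared instability at any order. For couplings of order one, a perturbative solution either grows at a nearly Planckian rate or relaxes exponentially, and every perturbation of the state drives a solution of the second kind.

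## 1 Introduction

In semiclassical gravity the metric is classical, and its source is the renormalised stress-energy tensor of a quantum field. For a real Klein–Gordon field with Hadamard two-point function $\omega$, the equations are

$$E[g,\omega]:=\kappa^{-1}(G+\Lambda g)-\alpha_3J-\alpha_4I-\langle{:}T{:}\rangle_\omega=0,\qquad(\square_g-m^2-\xi R)\,\omega=0,\tag{1.1}$$

the second one in both arguments. Here $\kappa=8\pi G_N$, and $\langle{:}T{:}\rangle$ is defined by conserved Hadamard subtraction with a fixed length scale [13, 20]. The tensor $I$ is the multiple of the Bach tensor with leading term $-2\square R_{ab}$, and
$$J_{ab}=2\nabla_a\nabla_bR-2g_{ab}\square R+\tfrac12g_{ab}R^2-2RR_{ab}.$$
The remaining renormalisation constants are absorbed in $\kappa$ and $\Lambda$.

Galanda, Meda, Murro, Pinamonti and Schmid [1] linearised (1.1) about Minkowski spacetime and found it unstable. They conjectured [1, §1.5] that linear stability is restored on a de Sitter background. Behind this lies an older question, still regarded as open [17]: does quantum backreaction drive a departure from de Sitter expansion [21]? For the system (1.1) we settle the conjecture, and we answer the older question to all orders in perturbation theory.

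### 1.1 Perturbations of the de Sitter solution

Let $g=-dt^2+e^{2t}dx^2$ on $\mathbb R\times\mathbb R^3$, so that the Hubble rate is $H=1$. Put
$$M^2=m^2+12\xi,\qquad\zeta=\xi-\tfrac16,\qquad\nu=\sqrt{\tfrac94-M^2},\qquad\Delta=\tfrac32-\operatorname{Re}\nu .$$
We assume only $m\ge0$ and $M^2>0$, so that the Bunch–Davies state $\omega_0$ exists. At Hubble rate $H$ its stress-energy tensor is $-\varrho(H)g$, with $\varrho$ known explicitly [5]. We take $\Lambda=3-\kappa\varrho(1)$, so that $E[g,\omega_0]=0$.

As in [1], perturbations are switched on in the past. A **perturbation** is a formal series
$$g_\epsilon=-dt^2+e^{2t}\Big(\delta_{ij}+\sum_{n\ge1}\epsilon^nq^{(n)}_{ij}(t,x)\Big)dx^idx^j,\qquad q^{(n)}=0\ \text{ for }t\le-1,$$
together with the bisolution $\omega_\epsilon$ for $g_\epsilon$ that equals $\omega_0+\sum\epsilon^nw^{(n)}$ for $t\le-1$. The $q^{(n)}$ are smooth, and the $w^{(n)}$ are arbitrary smooth real symmetric bisolutions for $g$. No condition is imposed at spatial infinity.

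It is a **perturbative solution** if all Taylor coefficients of $E[g_\epsilon,\omega_\epsilon]$ vanish for $t\ge0$, and a **linearised solution** if the first one does. Every smooth family of Hadamard solutions on $t\geq 0$ through $(g,\omega_0)$ gives such an object: pass to Gaussian coordinates, cut off the metric in the past, and propagate $\omega_\epsilon$ backwards.

Components of tensors refer to the coframe $\theta^0=dt$, $\theta^i=e^tdx^i$. We write $f\in\mathcal O(\beta)$ if all $(t,x)$-derivatives of the components of $f$ are $O(e^{\beta t})$ for $t\ge0$, locally uniformly in $x$.

A perturbation **relaxes** if there is $\delta>0$ with $\partial_tq^{(n)}\in\mathcal O(-\delta)$ for all $n$. Then every $q^{(n)}$ has a smooth limit at future infinity, the curvature tends to its de Sitter value, and no secular terms occur. The background is **linearly stable** if, for some $\delta>0$, all linearised solutions have $\partial_tq^{(1)}\in\mathcal O(-\delta)$.

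### 1.2 Summary of the main results and structure of the paper

Let
$$\mathsf M(p)=2^{p-3}\,\frac{\Gamma(\frac p2)^2\,\Gamma(\frac p2+\nu)\,\Gamma(\frac p2-\nu)}{\Gamma(p)} .$$
For $j=0,2$ and $\mu=\frac94+y^2$, $y>0$, define positive measures
$$d\rho_j=\frac{n_j}{2\pi^5}\sinh(\pi y)\,\big|\mathsf M(j+\tfrac32+iy)\big|^2d\mu,\qquad n_0=1,\quad n_2=\tfrac2{15}.\tag{1.2}$$
If $\nu$ is real and $\nu>\frac34$, add to $\rho_0$ an atom at $\mu=2\Delta(3-2\Delta)$ of mass
$$\frac{\Gamma(\nu)^2\,\Gamma(\Delta)^2}{4\pi^{5/2}\,\Gamma(2\nu-\frac32)\,\Gamma(2\Delta)}.\tag{1.3}$$
Set
$$d\sigma_0=\frac{(m^2-3\zeta\mu)^2}{3(\mu+4)^2}\,d\rho_0,\qquad d\sigma_2=\frac{2\,d\rho_2}{\mu(\mu-2)},$$
$$b(z)=b_0+\int\frac{z\,d\sigma_2}{\mu(z+\mu)},\qquad c(z)=c_0-\int\frac{z\,d\sigma_0}{\mu(z+\mu)} .$$

The renormalised couplings $b_0$ and $c_0$ differ from $-2\alpha_4$ and $6\alpha_3$ by constants that depend only on $m$, $\xi$ and the subtraction scale. They are defined in Section 3.3. The third coupling is
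$$K=\kappa^{-1}-\tfrac16\varrho'(1),\qquad\text{and we put}\quad A=K+4c_0 .$$
For weak backreaction $K\approx(\kappa H^2)^{-1}$ is large and positive.

The **characteristic functions** of the scalar (S) and transverse-traceless (TT) modes are
$$f_0=A+(z-4)\,c(z),\qquad f_2=A+(z+2)\,b(z),\qquad z=\lambda(\lambda+3).$$
They are holomorphic for $\operatorname{Re}\lambda>-\delta_0$, where $\delta_0=\min(1,2\Delta)$. Let $\mathcal Z$ be the set of zeros of $f_0f_2$ with $\operatorname{Re}\lambda\ge0$. We exclude the case $m=\zeta=K=c_0=0$, in which $f_0\equiv0$ and every conformal perturbation solves the linearised equation.

**Theorem 1.1 (Stability criterion).**

1. *If $\mathcal Z$ is empty, de Sitter spacetime is linearly stable and every perturbative solution relaxes. Such solutions exist for every choice of the $w^{(n)}$.*
2. *If $\lambda_0\in\mathcal Z$, there is a linearised solution with $\partial_tq^{(1)}\notin\mathcal O(\beta)$ for all $\beta<\operatorname{Re}\lambda_0$.*

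**Theorem 1.2 (Classification).** *Let $K>0$. De Sitter spacetime is linearly stable if and only if*
$$\xi=\tfrac16,\qquad c_0\ge c_*:=\int\frac{d\sigma_0}{\mu},\qquad b_0>b_*(A),$$
*with $b_*$ given by (5.2). For fixed $m$, one has $b_*(A)\sim(2880\pi)^{-2/3}A^{1/3}$ as $A\to\infty$.*

Since $K$ does not involve $\alpha_3$ or $\alpha_4$, no choice of these constants stabilises a non-conformally coupled field when $K>0$. The next theorem shows that, for couplings of order one, the instability is purely ultraviolet.

**Theorem 1.3 (No infrared instability).** *For every $N>1$ there is $C$ with the following property. Suppose that*
$$|\xi|,|b_0|,|c_0|\le N,\qquad M^2\ge N^{-1},\qquad K\ge C(1+m^2)\log(2+m^2),$$
*and let $\lambda_K=K^{1/2}(\log K)^{-2}$. Then:*

1. *Every perturbative solution with $\partial_tq^{(n)}\in\mathcal O(\beta_n)$ for some $\beta_n<\lambda_K$, $n=1,2,\dots$, relaxes.*
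2. *For every choice of the $w^{(n)}$ there is a perturbative solution that relaxes.*

In physical units $\lambda_K$ is the Planck frequency, up to a logarithm. The hypothesis on $K$ says that $H$ and $m$ lie well below the Planck scale.

Section 2 shows that an invariant retarded operator is determined by its action on spatially homogeneous fields, and builds a functional calculus with pointwise decay estimates. Section 3 computes the linearisation of (1.1), including all local terms. Section 4 treats the forcing problem, the runaway modes and the higher orders. Section 5 locates the zeros.

### 1.3 Future outlook

The nonlinear statements above concern formal power series. We do not prove that these converge, and the stability of exact solutions is not addressed. Theorem 1.2 identifies the parameters for which such a result can be expected. The case $M=0$, which has no Bunch–Davies state, is also left open.

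### 1.4 Historical survey

Classically, de Sitter spacetime is nonlinearly stable [9]. On the fixed background, interacting massive fields relax to the invariant vacuum to all orders [12, 18]. Runaway solutions about flat space go back to Horowitz [14]; see also [2, 8, 19], and [1] for the past-compact formulation used here.

For a massive field on de Sitter spacetime, the closest earlier work is that of Busch [6]. He solved the linearised problem for homogeneous isotropic perturbations and found no physical instability except one on the Planck time scale. Pérez-Nadal, Roura and Verdaguer [22] treated the same symmetry class for nearly conformal fields.

Perturbations without symmetry have mainly been studied for conformal field theories. Scalar modes are analysed in [2], and general modes after order reduction in [10]. Chesler and Loeb [7] and Ghosh, Kiritsis, Nitti and Nourry [11] found spin-two instabilities by holographic mode analysis, and [11] leaves non-conformal theories open. Spectral densities of the type (1.2) are known from [3, 16].

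To our knowledge, the decay estimates for arbitrary perturbations, the classification for massive fields and the results beyond linear order are new.

**General notation and conventions.** Curvature conventions are those of [1]. A field is *past-compact* if it vanishes for $t\le t_0$, for some $t_0$, and *homogeneous* if its components do not depend on $x$. We write $\mathsf e=\mathsf e_{ij}\theta^i\theta^j$ for a constant trace-free symmetric matrix $\mathsf e_{ij}$. The smooth cutoff $\chi(t)$ vanishes near $t\le-1$ and equals $1$ near $t\ge0$. For a smooth bisolution $w$, $T[w]$ is the classical point-split stress-energy tensor evaluated on $w$.

## 2 Past-compact perturbations

Let $u[h]$ be the first variation of $G+3g$ in the direction $h$. It is conserved and gauge invariant. Let $\mathcal D$ be the Lichnerowicz operator: it is $-\square$ on scalars, $3-\square$ on one-forms and $8-\square-2g\operatorname{tr}$ on symmetric tensors. It commutes with the trace, the divergence and the symmetrised gradient.

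Put $P=-\square$ on scalars and $P=\mathcal D-6$ on TT tensors. On $f(t)$ and on $f(t)\mathsf e$, $P$ acts as $\partial_t^2+3\partial_t$. Define
$$\mathcal Jf=(\nabla\nabla-g\square-3g)f,\qquad\mathcal Bv=(\mathcal D-4)v-\tfrac13\mathcal J\operatorname{tr}v .\tag{2.1}$$
Then $\mathcal Jf$ is conserved, $\operatorname{tr}\mathcal J=3(P-4)$ and $\mathcal B\mathcal J=0$. The operator $\mathcal B$ maps conserved tensors to TT tensors, and equals $P+2$ on the latter. Direct computation gives
$$u[2\psi g]=-2\mathcal J\psi,\qquad u[h]=\tfrac12Ph\ \ (h\text{ TT}),\qquad\delta I=2\mathcal Bu,\qquad\delta J=-24u-2\mathcal J\operatorname{tr}u.\tag{2.2}$$

### 2.1 Rigidity of invariant operators

Call a linear operator on past-compact smooth tensor fields **invariant** if it is retarded, is continuous in the $C^\infty$ topology on fields supported in $t\ge t_0$ for each $t_0$, and commutes with the Lie derivatives along all Killing fields.

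**Lemma 2.1.** *An invariant operator that annihilates all homogeneous fields is zero.*

*Proof.* Consider the Killing fields $Y_i=2x_i(\partial_t-x\cdot\partial_x)+(|x|^2-e^{-2t})\partial_i$. They satisfy
$$\mathcal L_{Y_i}\theta^0=2e^{-t}\theta^i,\qquad\mathcal L_{Y_i}\theta^j=2\delta_{ij}(x_k\theta^k+e^{-t}\theta^0)-2x_j\theta^i .$$
Let the components of $F$ be forms of degree $n\ge1$ in $x$ with past-compact coefficients. By Euler's identity,
$$\sum_i\mathcal L_{Y_i}\partial_iF=2n\,\partial_tF+\mathsf A_nF+\text{terms of lower degree},$$
where $\mathsf A_n$ is a constant matrix acting on the coefficients. The operator $2n\partial_t+\mathsf A_n$ is bijective on past-compact functions of $t$. By induction on $n$, the given operator annihilates all fields that are polynomial in $x$. These are dense. ∎

### 2.2 Functions of the wave operator

The map $\lambda\mapsto z$ is injective for $\operatorname{Re}\lambda>-\frac32$, so we regard functions of $\lambda$ also as functions of $z$.

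**Proposition 2.2.** *Let $\beta>-1$, and let $F$ be holomorphic and polynomially bounded for $\operatorname{Re}\lambda\ge\beta$. There is an invariant operator $F(P)$ on past-compact scalars and TT tensors that acts on $f(t)$ and $f(t)\mathsf e$ by multiplying the Laplace transform of $f$ by $F$. The map $F\mapsto F(P)$ is an algebra homomorphism, independent of $\beta$. Moreover $F(P)$ preserves $\mathcal O(\beta')$ for every $\beta'>\beta$.*

*Proof.* Let $R_\lambda$ be the retarded inverse of $P-z$. On scalars its kernel is
$$\frac{\Theta(\tau)}{4\pi}\big[\delta(Z-1)+\Theta(Z-1)\,\mathsf P'_{\lambda+1}(Z)\big],\qquad Z=\cosh\tau-\tfrac12e^\tau r^2 .$$
Here $\tau=t-t'$, $r=e^{t'}|x-x'|$, and $\mathsf P$ is the Legendre function.

For $-\frac32\le\operatorname{Re}\lambda\le\beta$, Laplace's integral gives $|\mathsf P_{\lambda+1}(Z)|\le(2Z)^{\beta+1}$. Legendre's equation gives $(Z^2-1)\mathsf P'_{\lambda+1}=(z+2)\int_1^Z\mathsf P_{\lambda+1}$. Hence $|\mathsf P'_{\lambda+1}|\le C\langle\lambda\rangle^2Z^\beta$. At fixed $\tau$ the volume element is $4\pi re^{-\tau}dZ$, and $r\le1$ on the support. Therefore
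$$|R_\lambda f(t,x)|\le C\langle\lambda\rangle^2\int_0^\infty e^{\beta\tau}\sup_{|x'-x|\le e^{\tau-t}}|f(t-\tau,x')|\,d\tau.\tag{2.3}$$
Derivatives are estimated by commuting with the Killing fields $\partial_i$ and $\partial_t-x\cdot\partial_x$, which preserve the coframe. For large $n$ put
$$F(P)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\beta}\frac{(2\lambda+3)F(\lambda)}{(\lambda+\frac32)^{2n}}\,R_\lambda\,(P+\tfrac94)^n\,d\lambda .$$
By (2.3) this operator is invariant and preserves $\mathcal O(\beta')$. Cauchy's formula gives its action on homogeneous functions. The remaining claims for scalars follow from Lemma 2.1.

For tensors we use ambient components. The functions $X_+=e^t$ and $X_i=e^t(x-x_0)_i$ satisfy $\nabla\nabla X=-Xg$. For a trace-free tensor $U$ of rank $n$, let $U_{A_1\dots A_n}=U(\nabla X_{A_1},\dots,\nabla X_{A_n})$. Then
$$\square(U_{A_1\dots A_n})=((\square-n)U)_{A_1\dots A_n}-2\sum_kX_{A_k}(\operatorname{div}_kU)_{A_1\dots\widehat{A_k}\dots A_n}.\tag{2.4}$$
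So on TT tensors $P$ acts componentwise as the scalar $P$. The retarded inverse of $\mathcal D-6-z$ preserves TT tensors, so $R_\lambda$ and $F(P)$ act componentwise as well.

In the past of $(t,x_0)$ we have $|X_i|\le1$. There, a component with $l$ indices $+$ is bounded by $Ce^{lt'}|U|$. At $x=x_0$ these components are the frame components multiplied by $\pm e^{lt}$. Since $e^{-l\tau}\le1$, estimate (2.3) also holds for the frame components. ∎

### 2.3 Curvature and bisolutions

Every past-compact $h$ is equivalent, modulo $\mathcal L_Xg$ with past-compact $X$, to a unique tensor $q_{ij}\theta^i\theta^j$. This follows by solving the ordinary differential equations $(h-\mathcal L_Xg)_{0a}=0$.

**Lemma 2.3.** *For $\beta>-1$, $u[h]\in\mathcal O(\beta)$ if and only if $\partial_tq\in\mathcal O(\beta)$.*

*Proof.* The tensor $u$ is linear in $\ddot q$, $\dot q$, $e^{-t}\partial_x\dot q$ and $e^{-2t}\partial_x^2q$. This gives one implication.

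Conversely, let $\mathsf W$ be the linearised Weyl tensor. By the Bianchi identities, $\operatorname{div}\mathsf W$ and $(\square-6)\mathsf W$ are linear in $u,\nabla u,\nabla^2u$, with parallel coefficients. By (2.4), the ambient components of $\mathsf W$ solve $(P+2)\mathsf W_{A_1\dots A_4}=\text{source}$, where the source carries the same weights $e^{lt}$. Estimate (2.3) with $\lambda=-1$ gives $\mathsf W\in\mathcal O(\beta)$. Hence the variation of $R^{ab}{}_{cd}$ lies in $\mathcal O(\beta)$. Its $0i0j$ components are $\pm\frac12(\ddot q+2\dot q)_{ij}$, and we integrate. ∎

**Lemma 2.4.** *Let $0<\delta_1<\min(1,\Delta)$. If $(P+M^2)\phi=f\in\mathcal O(-\delta_1)$, then $\phi\in\mathcal O(-\delta_1)$, with bounds controlled by those of $f$ and of the Cauchy data at $t=0$. If $w$ is a smooth bisolution, then $T[w]\in\mathcal O(-2\delta_1)$, and the trace-free spatial part of $T[w]$ lies in $\mathcal O(-2)$.*

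*Proof.* Apply (2.3) with $\lambda=\nu-\frac32$ to $\chi(t-1)\phi$. Doing this in both variables shows that all derivatives of $w$ are $O(e^{-\delta_1(t+t')})$. The trace-free spatial part of $T[w]$ is $e^{-2t}$ times a combination of second $x$-derivatives of $w$. ∎

## 3 Linearised semiclassical Einstein equations

### 3.1 The linear response

We use three standard facts.

**(Q1) Smooth dependence** [13]. Let the metric and the mass depend smoothly on parameters. If a family of bisolutions differs from the Hadamard parametrix by a jointly smooth function near a Cauchy surface, it does so near the whole diagonal. Thus $E$ is jointly smooth, and two such families differ by a jointly smooth bisolution wherever their metrics agree. The reason is that the remainder solves wave equations with smooth sources.

It follows that the Taylor coefficients of $E$ and of such differences are multilinear in the perturbations. They are continuous, since a multilinear map of Fréchet spaces that preserves smooth families is continuous [15]. They depend only on the perturbations near the causal past, so spatial cutoffs may be inserted freely.

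**(Q2) Covariance.** $E$ is covariant and conserved [13, 20].

**(Q3) Kubo formula.** The first variation of the relative Cauchy evolution is the commutator with the smeared stress-energy tensor [4].

Let $Lh$ be the derivative of $E$ along $g+\epsilon h$, with the state equal to $\omega_0$ in the past. By (Q1), (Q2) and the symmetry of $\omega_0$, the operator $L$ is invariant, annihilates $\mathcal L_Xg$ for past-compact $X$, and has conserved values. The linearised equation is $Lh=T[w]$ for $t\ge0$.

Define $L^{\rm adv}$ in the same way, with the state equal to $\omega_0$ in the future. For $h$ supported in a time slab,
$$Lh-L^{\rm adv}h=-T[w_h],\tag{3.1}$$
where the smooth bisolution $w_h$ is the derivative of the difference of the two states. In particular $Lh=-T[w_h]$ to the future of the slab. By (Q3), $L-L^{\rm adv}$ is formally antisymmetric.

### 3.2 The nonlocal contribution

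Let $\mathsf g_\mu(\tau)=e^{-3\tau/2}\sin(y\tau)/y$, where $\mu=\frac94+y^2$. Then $P\mathsf g_\mu=-\mu\mathsf g_\mu$, and $\Theta\mathsf g_\mu$ has Laplace transform $(z+\mu)^{-1}$.

**Proposition 3.1.** *For $\psi,q\in C_c^\infty(\mathbb R)$,*
$$\operatorname{tr}(L-L^{\rm adv})(2\psi g)=-2\int(m^2-3\zeta\mu)^2\,\mathsf g_\mu*\psi\;d\rho_0,\qquad(L-L^{\rm adv})(q\mathsf e)=-\mathsf e\int\mathsf g_\mu*q\;d\rho_2 .$$

*Proof.* The Bunch–Davies modes are $\phi_k=\pi^{-1/2}e^{-3t/2}\mathsf K_\nu(-i|k|e^{-t})$, with $\mathsf K_\nu$ the Macdonald function. To first order, both perturbations add a potential $U_k(t)$ to the mode equation.

- For $q\mathsf e$ it is $U_k=-q\,e^{-2t}\mathsf e_{ij}k_ik_j$.
- For $2\psi g$ it is $U_k=2(m^2+3\zeta P)\psi$, after rescaling the field by $e^{\psi}$. The rescaling drops out of $w_h$.

By variation of constants, the retarded and advanced variations of $|\phi_k(t)|^2$ differ by
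$$-2\int_{\mathbb R}\operatorname{Im}\big[\overline{\phi_k(t)}^2\phi_k(t')^2\big]\,U_k(t')\,e^{3t'}dt'.\tag{3.2}$$
This decays rapidly as $k\to\infty$. As $k\to0$ it is $O(|k|^{-2\operatorname{Re}\nu}\log^2|k|)$, because the commutator factor in the imaginary part stays bounded.

In the scalar case we use $\operatorname{tr}T[w]=-(m^2+3\zeta P)\,w(x,x)$. In the tensor case $T[w_h]_{ij}$ is the integral of (3.2) against $e^{-2t}k_ik_j\,d^3k/(2\pi)^3$, and the angular mean of $k_ik_jk_lk_m\mathsf e_{lm}$ is $\frac2{15}|k|^4\mathsf e_{ij}$. Substituting $s=|k|e^{-t}$, both claims reduce to
$$\frac{n_j}{\pi^4}\,e^{-3\tau/2}\operatorname{Im}\int_0^\infty\overline{\Phi_j(s)}\,\Phi_j(se^\tau)\frac{ds}s=\int\mathsf g_\mu(\tau)\,d\rho_j,\qquad\Phi_j(s)=s^{j+3/2}\mathsf K_\nu(-is)^2,\tag{3.3}$$
as distributions in $\tau$.

For $\operatorname{Re}p>2|\operatorname{Re}\nu|$ one has $\int_0^\infty s^{p-1}\mathsf K_\nu(s)^2ds=\mathsf M(p)$ [23, 6.576.4]. Replace $-i$ by $e^{-i\varphi}$ in $\Phi_j$, with $\varphi<\pi/2$. Its Mellin transform at $iy$ then has modulus $e^{-\varphi y}|\mathsf M(j+\frac32+iy)|$. By Plancherel's theorem and the limit $\varphi\uparrow\pi/2$, the imaginary part in (3.3) equals
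$$\frac1\pi\int_0^\infty\sinh(\pi y)\,|\mathsf M(j+\tfrac32+iy)|^2\sin(y\tau)\,dy .$$
This proves (3.3) for $j=2$, and for $j=0$ if $\operatorname{Re}\nu<\frac34$.

For $j=0$ the smeared left side of (3.3) is holomorphic in $|\operatorname{Re}\nu|<\frac32$. We continue the right side, writing $|\mathsf M|^2=\mathsf M(\frac32+iy)\mathsf M(\frac32-iy)$. Only the poles $iy=\pm\varkappa$, with $\varkappa=2\nu-\frac32$, cross the contour. They add
$$-2\sin(\pi\varkappa)\,2^{2\nu-2}\,\Gamma(\nu)^2\,\mathsf M(3-2\nu)\sinh(\varkappa\tau)$$
to the last integral. By the reflection formula this is the atom (1.3). The case $\nu=\frac34$ follows by continuity. ∎

### 3.3 Renormalisation constants

Stirling's formula gives
$$\frac{d\rho_0}{d\mu}=\frac{1+O(y^{-1})}{16\pi^2},\qquad\vartheta(\mu):=\frac{d\sigma_2}{d\mu}=\vartheta_\infty+O(y^{-1}),\qquad\vartheta_\infty=\frac1{960\pi^2}.$$
Since $|z+\mu|=|\lambda+\frac32+iy|\,|\lambda+\frac32-iy|$, it follows that
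$$b=\vartheta_\infty\log z+O(1),\qquad c=-\frac{3\zeta^2}{16\pi^2}\log z+O(1)\tag{3.4}$$
as $\lambda\to\infty$ in any closed half-plane where the function is holomorphic. For $b$ this includes $\operatorname{Re}\lambda\ge-\frac54$.

**Theorem 3.2.** *There are real constants $b_0,c_0$, as described in Section 1.2, such that for all past-compact $h$, with $u=u[h]$,*
$$Lh=A\,u+b(P)\,\mathcal Bu+\tfrac13\mathcal J\,c(P)\operatorname{tr}u.\tag{3.5}$$

*Proof.* By rotation and dilation invariance, $\operatorname{tr}L(2\psi g)=\ell_0*\psi$ and $L(q\mathsf e)=(\ell_2*q)\,\mathsf e$ for distributions $\ell_j$ supported in $\tau\ge0$. Write $\tilde\ell=e^{3\tau/2}\ell$. Taking formal adjoints corresponds to $\tilde\ell(\tau)\mapsto\tilde\ell(-\tau)$.

*Step 1: the local terms are polynomials in $z$.* By antisymmetry, $L^{\rm adv}-L^*=L-(L^{\rm adv})^*$. This operator is both advanced and retarded, so by Peetre's theorem it is a differential operator. It commutes with the Killing fields and with spatial reflections, so it is built from $g$ and $\nabla$. On our two sectors it therefore acts as a polynomial in $P$, and $\tilde\ell_j^{\rm adv}(\tau)-\tilde\ell_j(-\tau)$ is even.

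Now
$$\tilde\ell_j(\tau)-\tilde\ell_j(-\tau)=\big[\tilde\ell_j-\tilde\ell_j^{\rm adv}\big](\tau)+\big[\tilde\ell_j^{\rm adv}(\tau)-\tilde\ell_j(-\tau)\big].$$
The left side and the first bracket are odd, so the second bracket vanishes. Thus the odd part of $\tilde\ell_j$ is given by Proposition 3.1.

The retarded kernels with Laplace transforms
$$6z(z-4)^2\int\frac{d\sigma_0}{\mu(z+\mu)},\qquad\tfrac12z^2(z+2)\int\frac{d\sigma_2}{\mu(z+\mu)}\tag{3.6}$$
have the same odd parts, because $P\mathsf g_\mu=-\mu\mathsf g_\mu$. An even distribution supported in $\tau\ge0$ is a combination of even derivatives of $\delta$. So the Laplace transform $F_j$ of $\ell_j$ differs from (3.6) by a polynomial in $z$.

*Step 2: the degree is at most two.* Let $h_s$ be obtained from a homogeneous $h$ by $t\mapsto t/s$ in its components. We claim that $Lh_s=O(s^{-4}|\log s|)$ at $t=0$ as $s\downarrow0$.

Rescale the coordinates by $s$ and the metric by $s^{-2}$. The background becomes $-dt^2+e^{2st}dx^2$, the mass becomes $sm$, and the perturbation becomes $h$. All of these are smooth up to $s=0$. The smooth part $W$ of the two-point function becomes $s^2W(s\,\cdot,s\,\cdot)$. The subtraction length is divided by $s$, which adds $\log s$ times smooth local terms. By (Q1) the rescaled response is $O(|\log s|)$, and undoing the rescaling gives the claim.

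The terms (3.6) obey the same bound by (3.4), whereas $z^n$ contributes $s^{-2n}$. Hence there are real constants $r_0,r_2,A,A',b_0,c_0$ such that
$$F_0=-6\big[r_0+(z-4)\big(A+(z-4)c\big)\big],\qquad F_2=\tfrac12\big[r_2+z\big(A'+(z+2)b\big)\big].$$

*Step 3: $r_0=r_2=0$.* Shifting the Laplace contour shows that $\ell_j*(\chi e^{\lambda t})=(F_j(\lambda)+o(1))e^{\lambda t}$ as $t\to\infty$. This holds for $\lambda=0,1$, and also for $\lambda=-1$ if $j=2$.

We have $2e^tg=\mathcal L_Xg$ with $X=e^t\partial_t$, and $\mathsf e=\mathcal L_Xg$ with $X=\frac12\mathsf e_{ij}x_j\partial_i$. In both cases $\chi\mathcal L_Xg-\mathcal L_{\chi X}g$ is supported in $-1\le t\le0$. By (3.1) and Lemma 2.4, $L(\chi\mathcal L_Xg)$ tends to zero. So $F_0$ vanishes at $\lambda=1$ and $F_2$ vanishes at $\lambda=0$.

A conserved homogeneous isotropic tensor $S$ has trace $-(\partial_t+4)S_{00}$. If it is past-compact, it is therefore determined by its trace. By Lemma 2.1,
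$$L(2\psi g)=-2\mathcal Jf_0(P)\psi\qquad\text{for all past-compact }\psi.\tag{3.7}$$

*Step 4: $A'=A$.* With $\psi=\frac14e^t\mathsf e_{ij}x_ix_j$ and $X=\frac12e^{-t}\mathsf e_{ij}x_j\partial_i-\psi\,\partial_t$, one checks that
$$e^{-t}\mathsf e=\mathcal L_Xg+2\psi g .$$
Multiply by $\chi$, apply $L$, and take trace-free spatial parts. The left side gives $-(A'+o(1))e^{-t}\mathsf e$. The gauge term gives $O(e^{-2t})$ by Lemma 2.4. By (3.7), and since $f_0(P)$ commutes with $\partial_i$, the last term gives
$$-e^{-2t}f_0(P)(\chi e^t)\,\mathsf e=-(A+o(1))e^{-t}\mathsf e .$$

*Step 5: conclusion.* Modulo $\mathcal L_Xg$ with homogeneous past-compact $X$, every homogeneous past-compact $h$ is a sum of tensors $2\psi(t)g$ and $q(t)\mathsf e$. By (2.2), the two sides of (3.5) agree on these. Both sides are invariant operators, so Lemma 2.1 proves (3.5).

For $h=2\chi g$ and $t\ge0$, the metric $g+\epsilon h$ is de Sitter with $H=1-\epsilon+O(\epsilon^2)$. Its state differs from the corresponding Bunch–Davies state by a smooth bisolution. By Lemma 2.4, $Lh\to(6\kappa^{-1}-\varrho'(1))g$. By (3.7), $Lh\to6f_0(0)g$. Hence $A-4c_0=f_0(0)=K$. The dependence of $b_0$ and $c_0$ on $\alpha_4$ and $\alpha_3$ is read off from (2.2). ∎

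## 4 Well-posedness and asymptotic analysis

### 4.1 The forcing problem

If $\zeta=0$, then $c_*$ is finite and the definition of $f_0$ can be rearranged as
$$f_0=K+(c_0-c_*)z+\frac{m^4}3\int\frac{z\,d\rho_0}{\mu(\mu+4)(z+\mu)}.\tag{4.1}$$
For large $\lambda$ the last term equals a constant minus $\frac{m^4}{48\pi^2}z^{-1}(\log z+O(1))$. Together with (3.4), this shows that for each $\delta<\delta_0$ the functions $f_0,f_2$ have finitely many zeros in $\operatorname{Re}\lambda\ge-\delta$. Away from these zeros, $1/f_0$ and $1/f_2$ are polynomially bounded.

**Proposition 4.1.** *For each conserved $S$ supported in $t\ge t_0$, there is a solution of $Lh=S$ supported in $t\ge t_0$. It is unique up to past-compact gauge transformations, and $u=u[h]$ satisfies*
$$f_0(P)\operatorname{tr}u=\operatorname{tr}S,\qquad f_2(P)\,\mathcal Bu=\mathcal BS.\tag{4.2}$$

*Proof.* Applying $\operatorname{tr}$ and $\mathcal B$ to (3.5) gives (4.2). By (2.1), a past-compact conserved tensor is determined by its trace and its image under $\mathcal B$. So (4.2) is equivalent to $Lh=S$.

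Proposition 2.2, with large $\beta$, solves (4.2) uniquely for a scalar $r$ and a TT tensor $B$. The retarded solution of $(\mathcal D-4)u=B+\frac13\mathcal Jr$ is conserved, and has $\operatorname{tr}u=r$ and $\mathcal Bu=B$.

Finally, in de Donder gauge $u[h]=\frac12(\mathcal D-6)\bar h$, where $\bar h$ is the trace reversal. The retarded solution $\bar h$ is conserved, so it satisfies the gauge condition. Every past-compact $h$ can be put in this gauge by solving a wave equation, which gives uniqueness. ∎

*Proof of Theorem 1.1(2).* Choose a real $s\in C_c^\infty(-1,0)$ with Laplace transform $\hat s(\lambda_0)\ne0$. If $f_2(\lambda_0)=0$, take $S=s\mathsf e$. If $f_0(\lambda_0)=0$, take the conserved homogeneous isotropic tensor with $S_{00}=s$.

The solution of $Lh=S$ is a linearised solution with $w=0$. By (4.2), the Laplace transform of $\mathcal Bu$ is $(z+2)\hat s\,\mathsf e/f_2$ in the first case, and that of $\operatorname{tr}u$ is $-(\lambda+4)\hat s/f_0$ in the second. It has a pole at $\lambda_0$. So $u\notin\mathcal O(\beta)$ for $\beta<\operatorname{Re}\lambda_0$, and Lemma 2.3 applies. ∎

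### 4.2 Separation of the runaway modes

Choose $\delta_*\in(0,\delta_0)$ such that $f_0f_2$ has no zero with $-\delta_*\le\operatorname{Re}\lambda<0$. We say that a field **decays** if it lies in $\mathcal O(-\delta)$ for all $\delta<\delta_*$. Put $\lambda_*=\min\operatorname{Re}\mathcal Z$, with $\lambda_*=\infty$ if $\mathcal Z$ is empty.

**Proposition 4.2.** *Assume $\lambda_*>2$. Let $S$ be a decaying conserved tensor on $t\ge0$.*

1. *Let $h$ be past-compact with $Lh=S$ for $t\ge0$. If $\mathcal Z$ is empty, or if $u[h]\in\mathcal O(\beta)$ for some $\beta<\lambda_*$, then $u[h]$ decays.*
2. *There is $h$, supported in $t\ge-1$, such that $Lh=S$ for $t\ge0$ and $u[h]$ decays.*

*Proof.* Let $p_j(z)$ be the monic polynomial whose roots are the zeros of $f_j$ with $\operatorname{Re}\lambda\ge0$, counted with multiplicity. Then $p_j/f_j$ is holomorphic and polynomially bounded for $\operatorname{Re}\lambda\ge-\delta_*$.

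We have $A\ne0$, because $A$ is the value of $f_0$ at $\lambda=1$. So if $Lh$, $\operatorname{tr}u$ and $\mathcal Bu$ decay, then $u$ decays by (3.5) and Proposition 2.2.

In components, $\mathcal D=\mathsf N(\partial_t)+e^{-t}\mathsf D$. Here $\mathsf N$ is a monic quadratic matrix polynomial with constant coefficients, and $\mathsf D$ is a differential operator with coefficients in $\mathcal O(0)$.

(1) By (4.2), $p_0(P)\operatorname{tr}u$ and $p_2(P)\mathcal Bu$ decay. We remove one factor at a time. Suppose that $v$ is a scalar or a TT tensor, that $v\in\mathcal O(\beta)$ with $\beta<\operatorname{Re}\lambda_0$, and that $(P-z(\lambda_0))v\in\mathcal O(-\delta)$, where $\lambda_0\in\mathcal Z$. We show that $v\in\mathcal O(\beta_1)$ with $\beta_1=\max(\beta-1,-\delta)$. Iteration then gives $v\in\mathcal O(-\delta)$.

For a scalar,
$$(\partial_t-\lambda_0)(\partial_t+\lambda_0+3)v\in\mathcal O(\beta_1).$$
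Since $\beta<\operatorname{Re}\lambda_0$, we may invert the first factor by integrating from $t=\infty$. We invert the second by integrating from $t=0$.

For a TT tensor, the trace-free spatial part obeys the same relation, because $\mathsf N$ commutes with rotations. The other components are controlled by the constraints
$$v_{kk}=v_{00},\qquad(\partial_t+4)v_{00}=e^{-t}\partial_iv_{0i},\qquad(\partial_t+4)v_{0i}=e^{-t}\partial_jv_{ij}.$$

(2) We first solve $(\mathcal D-\varsigma)S'=S$ on $t\ge0$ with $S'$ decaying and conserved, for any $\varsigma\in\mathbb C\setminus\{3,6\}$.

For any $\beta$, the equation $(\mathsf N-\varsigma)v=f$ is solvable within $\bigcap_{\beta'>\beta}\mathcal O(\beta')$. To see this, put it in first-order Jordan form. Integrate a block from $0$ if its exponent has real part at most $\beta$, and from $\infty$ otherwise. Each application improves the error in $(\mathcal D-\varsigma)S'=S$ by a factor $e^{-t}$. So we obtain a decaying approximate solution with error in $\mathcal O(-n)$, for any $n$.

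The standard energy estimate for $\mathcal D-\varsigma$ allows growth at a fixed exponential rate, which is unchanged by commuting with $\partial_x$. For large $n$, the advanced solution with the error as source therefore exists and lies in $\mathcal O(-1)$. This gives a decaying exact solution $S'$.

Its divergence $V$ satisfies $(\mathcal D-\varsigma)V=0$. So does
$$Y=\frac1{6-\varsigma}\Big(V-\frac{\nabla\operatorname{div}V}{6-2\varsigma}\Big).$$
Since $\operatorname{div}\mathcal L_Yg=(6-\mathcal D)Y+\nabla\operatorname{div}Y=V$, the tensor $S'-\mathcal L_Yg$ is a conserved decaying solution.

Now let $Q(\varsigma)=p_0(\varsigma)\,p_2(\varsigma-6)$. It has real coefficients, and $\lambda_*>2$ excludes the roots $3$ and $6$. Treating its factors in turn and taking the real part, we obtain a real, conserved, decaying $S'$ with $Q(\mathcal D)S'=S$ for $t\ge0$.

Extend $S'$ smoothly so that it vanishes for $t\le-1$. Its divergence is then supported in $-1\le t\le0$, and we cancel it with a purely spatial tensor $Z$ supported in that slab. This means prescribing $Z_{kk}$ and $\partial_jZ_{ij}$. Take the diagonal of $Z$ proportional to the identity, and put $Z_{12}=\partial_3a_3$, $Z_{13}=\partial_2a_2$, $Z_{23}=\partial_1a_1$. The remaining equations prescribe $\partial_i\partial_j(a_i+a_j)$ for $i<j$, and are solved by integration in $x$.

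With $S'$ now conserved everywhere, solve $Lh=Q(\mathcal D)S'$. By (4.2),
$$\operatorname{tr}u=\frac{Q(z)}{f_0}(P)\operatorname{tr}S',\qquad\mathcal Bu=\frac{Q(z+6)}{f_2}(P)\,\mathcal BS',$$
and both decay. ∎

### 4.3 Higher orders

**Lemma 4.3.** *Let $0<\delta<\delta_0$, and consider any perturbation with $\partial_tq^{(n)}\in\mathcal O(-\delta)$ for all $n$. Then every Taylor coefficient of $E[g_\epsilon,\omega_\epsilon]$ lies in $\mathcal O(-\delta)$.*

*Proof.* All estimates below refer to Taylor coefficients in $\epsilon$. Write $g_\epsilon=-dt^2+e^{2t}\gamma_\epsilon$, so that $\gamma_\epsilon=\gamma_\epsilon^\infty(x)+\mathcal O(-\delta)$.

Fix $x_0$ and introduce coordinates $x'$ by $x=x_0+\gamma^\infty_\epsilon(x_0)^{-1/2}x'$. In these coordinates $g_\epsilon=g+k$, where $k$ has no term of order $\epsilon^0$ and is $O(e^{-\delta t}+|x'|)$. Let $\Psi_j(t,x')=(t+j,e^{-j}x')$, which is an isometry of $g$ preserving $\omega_0$. Since $\delta<1$, the family $e^{\delta j}\Psi_j^*k$, $j\ge0$, is bounded with all derivatives for $t\ge-2$ and $x'$ in compact sets.

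Let $\omega^{[j]}$ be the two-point function for the metric $g+\chi(t-j)k$ that equals $\omega_0$ in the past. Put
$$W_0=\omega_\epsilon-\omega^{[0]},\qquad W_j=\omega^{[j-1]}-\omega^{[j]}\quad(j\ge1).$$
Each $W_j$ is a smooth bisolution for $g_\epsilon$ on $t\ge j$. For $j\ge1$, the Cauchy data of $\Psi_j^*W_j$ at $t=0$ are fixed continuous multilinear expressions in the restriction of $\Psi_j^*k$ to $-2\le t\le0$, with no constant term. By (Q1) they are $O(e^{-\delta j})$.

Choose $\delta_1<\min(1,\Delta)$ with $2\delta_1>\delta$. The coefficients of a Klein–Gordon solution for $g+\Psi_j^*k$ satisfy
$$(P+M^2)\phi^{(n)}=\sum_{l<n}\mathsf Q_{n-l}\,\phi^{(l)},$$
where the differential operators $\mathsf Q_l$ have coefficients bounded in $\mathcal O(0)$, uniformly in $j$. Apply Lemma 2.4 inductively in $n$, in both variables. At $x'=0$ and for $t\ge j$, this gives
$$T[W_j]=O\big(e^{-\delta j}e^{-2\delta_1(t-j)}\big).$$

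For $l\le t\le l+1$ we have
$$E[g_\epsilon,\omega_\epsilon]=E[g_\epsilon,\omega^{[l]}]-\sum_{j\le l}T[W_j].$$
After pulling back by $\Psi_l$, the first term is $O(e^{-\delta l})$, by (Q1) and $E[g,\omega_0]=0$. The sum is $O(e^{-\delta t})$ because $2\delta_1>\delta$. All bounds hold equally for derivatives in $t$ and in the parameter $x_0$, locally uniformly in $x_0$. ∎

**Theorem 4.4.** *Assume $\lambda_*>2$. For every choice of the $w^{(n)}$ there is a perturbative solution that relaxes. A perturbative solution relaxes if $\mathcal Z$ is empty, or if each $\partial_tq^{(n)}$ lies in some $\mathcal O(\beta_n)$ with $\beta_n<\lambda_*$.*

*Proof.* With $h^{(n)}=q^{(n)}_{ij}\theta^i\theta^j$, the equation of order $n$ is
$$Lh^{(n)}=T[w^{(n)}]-E^{(n)}\qquad(t\ge0),$$
where $E^{(n)}$ is the $n$-th coefficient of $E$ for the perturbation truncated at order $n-1$. Suppose that the lower-order equations hold and that $\partial_tq^{(l)}$ decays for $l<n$.

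The right side decays by Lemmas 2.4 and 4.3. It is conserved for $t\ge0$, because there the truncated $E$ is $O(\epsilon^n)$ and is conserved with respect to the truncated metric. Proposition 4.2 and Lemma 2.3 complete the induction for both statements. The exponent $\delta_*$ is the same at every order. ∎

This proves Theorem 1.1(1). Linear stability is the case $n=1$ of the argument.

## 5 Stability and instability of de Sitter spacetime

The half-plane $\operatorname{Re}\lambda\ge0$ meets the real $z$-axis exactly in $z\ge0$.

### 5.1 The S modes

**Proposition 5.1.** *Let $K>0$. Then $f_0$ has no zero with $\operatorname{Re}\lambda\ge0$ if and only if $\xi=\frac16$ and $c_0\ge c_*$. Otherwise it has a zero $\lambda>0$.*

*Proof.* We have $f_0(0)=K>0$. If $\zeta\ne0$, or if $\zeta=0$ and $c_0<c_*$, then $f_0\to-\infty$ as $z\to+\infty$ by (3.4) and (4.1). So there is a positive zero.

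If $\zeta=0$ and $c_0\ge c_*$, then (4.1) shows that $f_0\ge K$ for $z\ge0$. It also shows that either $f_0\equiv K$, or $\operatorname{Im}f_0\neq0$ for non-real $z$. ∎

If instead $K<0<A$, then $f_0$ has a zero with $0<\lambda<1$. So slow instabilities do occur when the quantum term dominates $K$.

### 5.2 The TT modes

By Proposition 5.1, it remains to treat $\xi=\frac16$. Then $\nu^2=\frac14-m^2$.

**Lemma 5.2.** *If $\nu^2\le\frac14$, the density $\vartheta$ is nondecreasing and vanishes at $\mu=\frac94$.*

*Proof.* By the duplication formula, with $a=\frac74+\frac{iy}2$,
$$\vartheta=\vartheta_\infty\tanh(\pi y)\,\bigg|\frac{\Gamma(a+\nu)\Gamma(a-\nu)}{\Gamma(a+\frac12)\Gamma(a-\frac12)}\bigg|^2 .$$
Let $\psi_\Gamma$ be the digamma function. The logarithmic derivative in $y$ of the last factor is $D(\frac12)-D(\nu)$, where $D(\nu)=\operatorname{Im}[\psi_\Gamma(a+\nu)+\psi_\Gamma(a-\nu)]$.

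For $x>\frac12$, the Fourier transform of $\operatorname{sech}^2$ gives
$$\varphi(x,v):=\operatorname{Im}\psi_\Gamma(x+iv)=\int_0^\infty\frac{e^{-xt}\sin vt}{1-e^{-t}}\,dt=\frac\pi2\int_{\mathbb R}\operatorname{sech}^2(\pi s)\arctan\frac{v+s}{x-\frac12}\,ds .$$
Thus $\varphi_{vv}$ is the convolution of an even kernel, decreasing in $|s|$, with an odd function that is negative on $(0,\infty)$. Hence $\varphi_{xx}=-\varphi_{vv}\ge0$ for $v>0$.

Convexity in $x$ gives $D(\nu)\le D(\frac12)$ for $0\le\nu\le\frac12$. For $\nu=i\varpi$ with $\varpi\ge0$,
$$\partial_\varpi D=\varphi_v(\tfrac74,\tfrac y2+\varpi)-\varphi_v(\tfrac74,|\tfrac y2-\varpi|)\le0,$$
so $D(\nu)\le D(0)\le D(\frac12)$. ∎

Let $\mathsf F=f_2/(z+2)=A/(z+2)+b$. For $\lambda=is$ we have $z=-s^2+3is$ and
$$\operatorname{Im}\mathsf F=\frac{3s}{|z+2|^2}\big(\mathcal A(s)-A\big),\qquad\mathcal A(s):=\frac{(1+s^2)(4+s^2)}{3s}\operatorname{Im}b.\tag{5.1}$$

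**Lemma 5.3.** *$\mathcal A$ is strictly increasing on $(0,\infty)$, and $\mathcal A(s)\sim\pi\vartheta_\infty s^3/3$ as $s\to\infty$.*

*Proof.* Integration by parts gives $\operatorname{Im}b=\int\phi_\mu(s)\,d\vartheta(\mu)$, where $\phi_\mu=\arg(\mu-s^2+3is)$ and $d\vartheta\ge0$ by Lemma 5.2. Since $\phi_\mu\to\pi$, the asymptotics follows.

For monotonicity it suffices to show that $(s+s^{-1})\phi_\mu$ is nondecreasing. We have
$$\phi_\mu'=\frac{3(\mu+s^2)}{(\mu-s^2)^2+9s^2}>0,$$
which settles $s\ge1$. For $s<1$, use $\phi_\mu\le3s/(\mu-s^2)$ and $9\le4\mu$ to get
$$\frac{s\phi_\mu'}{\phi_\mu}\ge\frac{\mu^2-s^4}{(\mu-s^2)^2+9s^2}\ge\frac{\mu-s^2}{\mu+s^2}\ge\frac{1-s^2}{1+s^2}=-s\,\partial_s\log(s+s^{-1}).\qquad∎$$

Let $s_A$ be the solution of $\mathcal A(s)=A$, with $s_A=0$ if $A\le\mathcal A(0+)$. Define
$$b_*(A)=\max_{\lambda\in\{0,\,is_A\}}\ \Big(-\frac A{z+2}-\int\frac{z\,d\sigma_2}{\mu(z+\mu)}\Big).\tag{5.2}$$
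Both values are real by (5.1). The inequality $b_0>b_*(A)$ means that $\mathsf F(0)>0$ and $\mathsf F(is_A)>0$.

*Proof of Theorem 1.2.* By Theorem 1.1 and Proposition 5.1, it remains to show that $\mathsf F$ has no zero with $\operatorname{Re}\lambda\ge0$ exactly when $b_0>b_*(A)$. By (3.4), $\operatorname{Re}\mathsf F\to+\infty$ as $\lambda\to\infty$ in this half-plane. By Lemma 5.3, $\mathsf F(is)$ is real only for $s=0$ and $s=\pm s_A$.

- If $\mathsf F(0)\le0$, there is a real zero $\lambda\ge0$.
- If $\mathsf F(0)>0$ and $\mathsf F(is_A)>0$, the image of the boundary of a large half-disc avoids $(-\infty,0]$. By the argument principle there is no zero.
- If $\mathsf F(is_A)=0$, there is a zero on the imaginary axis.
- If $\mathsf F(0)>0>\mathsf F(is_A)$, then $\arg\mathsf F(is)$ passes from $0$ through $-\pi$ to $-2\pi$ as $s$ runs over $(0,\infty)$. There are then two zeros.

Finally, as $A\to\infty$ we have $s_A\sim(2880\pi A)^{1/3}$ and $b_*=(1+o(1))A/s_A^2+O(\log s_A)$. This gives the stated asymptotics. ∎

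### 5.3 Absence of infrared instabilities

*Proof of Theorem 1.3.* By Theorem 4.4 it suffices to prove $\lambda_*\ge\lambda_K>2$. Implied constants depend only on $N$, and $A\asymp K$.

For $\nu=i\varpi$ with $\varpi\ge0$, the estimate $|\Gamma(x+iv)|\asymp\langle v\rangle^{x-1/2}e^{-\pi|v|/2}$ gives
$$\frac{d\rho_j}{d\mu}\asymp\frac{\tanh\pi y}{\langle y\rangle}\,\big(\langle y+2\varpi\rangle\langle y-2\varpi\rangle\big)^{j+1/2}\,e^{-\pi\max(2\varpi-y,\,0)},$$
and $1+m^2\asymp1+\varpi^2$. Real values of $\nu$ range over a compact subset of $[0,\frac32)$.

In both cases $d\sigma_j\lesssim\langle y\rangle\,dy$, apart from an atom of bounded mass located away from $\mu=0$. Moreover $\vartheta\gtrsim1$ for $\mu\ge C_1(1+m^2)$, with $C_1=C_1(N)$. The upper bounds imply $|b|+|c|\lesssim\log(2+|\lambda|)$ for $\operatorname{Re}\lambda\ge0$. So every $\lambda\in\mathcal Z$ satisfies
$$|\lambda|^2\gtrsim K/\log K.\tag{5.3}$$
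If $C$ is large, this also gives $|\lambda|^2\ge2C_1(1+m^2)$.

The zeros of $f_0$ are real, because $A>0$ and
$$\operatorname{Im}\frac{f_0}{z-4}=-\operatorname{Im}z\,\Big(\frac A{|z-4|^2}+\int\frac{d\sigma_0}{|z+\mu|^2}\Big).$$
For these, and for zeros of $f_2$ with $|\operatorname{Im}\lambda|\le2\operatorname{Re}\lambda$, (5.3) gives $\operatorname{Re}\lambda\gtrsim(K/\log K)^{1/2}$.

Let $\lambda$ be a zero of $f_2$ with $\operatorname{Im}\lambda>2\operatorname{Re}\lambda\ge0$. Then $-\operatorname{Re}z\ge|\lambda|^2/2$, so
$$\operatorname{Im}b\gtrsim\int_{-\operatorname{Re}z}^\infty\frac{\operatorname{Im}z}{|z+\mu|^2}\,d\mu=\frac\pi2 .$$
The equation $\operatorname{Im}\mathsf F=0$ reads $A(2\operatorname{Re}\lambda+3)\operatorname{Im}\lambda=|z+2|^2\operatorname{Im}b$. Hence
$$2\operatorname{Re}\lambda+3\gtrsim|\lambda|^3/K\gtrsim K^{1/2}(\log K)^{-3/2}.$$
Conjugate zeros obey the same bound. For large $C$ we conclude that $\lambda_*\ge\lambda_K>2$. ∎

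### 5.4 Comparison with cosmological scales

For the observed cosmological constant, $(\kappa H^2)^{-1}\approx4\times10^{120}$. The asymptotic formula of Theorem 1.2 then puts the Weyl-squared threshold near $4\times10^{37}$. With couplings of order one, de Sitter spacetime is linearly unstable. By Theorem 1.3, its growing modes lie at frequencies where (1.1) is not expected to be valid.

Theorem 1.3 leaves no room for a slow growth rate with square proportional to $\kappa m^4$, which is the scale found on Minkowski spacetime in [1]. That rate comes from a derivative-free term with coefficient $\tilde\alpha_1^{\rm S}$. Its counterpart here is $r_0$, which vanishes by gauge invariance. Covariance indicates that $\tilde\alpha_1^{\rm S}$ vanishes too. A constant rescaling of the Minkowski metric is again flat, and the logarithm obtained in [1, §3.4] cancels once the geodesic distance in the parametrix is also rescaled. Our proofs use no result of [1].
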